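\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\tf}{\mathtt{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\gp}{\varphi}
\newcommand{\go}{\omega}
\newcommand{\gl}{\lambda}

\begin{document}

\title[A short proof of marginal disorder relevance]{Marginal disorder relevance for the pinning model:\\ a short proof of the criterion and of the sharp critical point shift}
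\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berger and Lacoin proved that arbitrarily weak disorder shifts the critical point of the renewal pinning model if and only if two independent copies of the renewal meet infinitely often. They also found the logarithmic asymptotics of the shift in the marginal case. We give a short proof of both theorems, with no coarse graining and no change of measure. The argument follows the contact probabilities of the polymer as the environment is revealed one site at a time, and applies to them the uniform convexity inequality of $L^r$, with $r$ slightly smaller than $2$. It also shows that, at marginality, the critical point is shifted exactly beyond the second moment threshold.
\\[6pt]
2020 \textit{Mathematics Subject Classification: 60K35, 60K37, 82B44.}
\\[6pt]
\textit{Keywords: Pinning Model, Disorder Relevance, Fractional Moments, Uniform Convexity.}
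\end{abstract}

\maketitle

\section{Introduction}

The Harris criterion \cite{Harris} predicts, from a critical exponent of a pure system, whether a small amount of disorder changes its phase transition. The pinning model is one of the few settings where the prediction has been checked in full. It is built on a renewal process whose gaps have tail exponent $\ga$. Weak disorder moves the critical point away from its annealed value when $\ga>1/2$, and leaves it in place when $\ga<1/2$.

The criterion says nothing about $\ga=1/2$, which is the case of the zeros of a one-dimensional random walk. There, Derrida, Hakim and Vannimenus \cite{DHV} predicted a shift of size $\exp(-c\gb^{-2})$ at disorder strength $\gb$, with an explicit constant $c$. After partial results by Giacomin, Lacoin and Toninelli \cite{GLT10,GLT11}, the question was settled by Berger and Lacoin \cite{BL}. They gave a necessary and sufficient condition for the shift and confirmed the value of $c$.

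Their proof combines a coarse graining with a change of measure built on a polynomial of diverging degree in the environment, whose moments require long computations. Our purpose is to replace this construction by a one-step convexity estimate. We recover the results of \cite{BL} under the same assumptions, including the converse implication and the non-marginal cases.

\section{Model and results}

\subsection{The disordered pinning model}

Let $\tau=(\tau_k)_{k\ge0}$, with $\tau_0=0$, be a renewal process of law $\bP$ such that
\begin{equation}\label{eq:K}
\K(n):=\bP(\tau_1=n)=(2\pi)^{-1}\gp(n)\,n^{-(1+\ga)},\qquad \sum_{n\ge1}\K(n)=1,
\end{equation}
where $\ga\ge0$ and $\gp$ is positive and slowly varying. We identify $\tau$ with its range and write $\gd_n:=\ind_{\{n\in\tau\}}$. The environment $(\go_n)_{n\ge1}$, of law $\bbP$, is IID with mean $0$ and variance $1$, and $\gl(\gb):=\log\bbE[e^{\gb\go_1}]$ is finite for every real $\gb$. For $\gb>0$ and $h\in\mathbb R$, the partition function and the free energy are
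\[
Z_N^{\gb,h}:=\bE\Big[e^{\sum_{n=1}^N(\gb\go_n-\gl(\gb)+h)\gd_n}\,\gd_N\Big],
\qquad
\tf(\gb,h):=\lim_{N\to\infty}\frac1N\log Z_N^{\gb,h}.
\]
The limit exists almost surely. It is deterministic, non-negative and non-decreasing in $h$, and the critical point
\[
h_c(\gb):=\inf\{h : \tf(\gb,h)>0\}
\]
belongs to $[0,\gl(\gb)]$, see \cite[Chapters 4 and 5]{G}. With this normalization the annealed critical point is $0$.

\subsection{Critical point shift and intersection of renewals}

Set
\[
u(n):=\bP(n\in\tau),\qquad D(N):=\sum_{n=1}^Nu(n)^2 ,
\]
so that $D(\infty)$ is the expected number of common positive points of two independent copies of $\tau$. When $D(\infty)<\infty$, there is no shift at small $\gb$ \cite{A,T,L}, and for $\ga=0$ there is none at any $\gb$ \cite{AZ10}. A shift at every $\gb>0$ was proved for $\ga>1/2$ in \cite{DGLT,AZ09}, for $\ga=1/2$ and a large class of functions $\gp$ in \cite{GLT10,GLT11}, and whenever $D(\infty)=\infty$ in \cite{BL}.

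We know of no other proof of this last result for the pinning model. Later simplifications concern directed polymers. The streamlined arguments of \cite{BCT,BTZ} still use a change of measure followed by a coarse graining. Junk and Lacoin \cite{JL2} obtain the polymer analogue of Theorem~\ref{thm:main} below from their theorem that strong and very strong disorder have the same threshold.

\subsection{Results}

The first two statements are those of Berger and Lacoin.

\begin{theorem}[\cite{BL}]\label{thm:main}
One has $h_c(\gb)>0$ for all $\gb>0$ if and only if
\begin{equation}\label{eq:criterion}
\sum_{n\ge1}\frac1{n^{2(1-\ga)}\gp(n)^2}=\infty .
\end{equation}
\end{theorem}

\begin{theorem}[\cite{BL}]\label{thm:gap}
Suppose that $\ga=1/2$ and that \eqref{eq:criterion} holds, and let $D^{-1}(x):=\max\{N : D(N)\le x\}$. For every $\gep\in(0,1)$ and all sufficiently small $\gb$,
\begin{equation}\label{eq:gap}
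D^{-1}\big((1+\gep)/\gb^2\big)^{-\frac{1+\gep}2}\le h_c(\gb)\le D^{-1}\big((1-\gep)/\gb^2\big)^{-\frac{1-\gep}2}.
\end{equation}
In particular, if $\gp(n)\to c_\gp\in(0,\infty)$, then
\begin{equation}\label{eq:limit}
\lim_{\gb\to0}\gb^2\log h_c(\gb)=-\tfrac12\,c_\gp^2 .
\end{equation}
\end{theorem}

Our proof of Theorem~\ref{thm:main} works at fixed $\gb$, and gives the following statement at no extra cost. Let $\sigma^2:=e^{\gl(2\gb)-2\gl(\gb)}-1$.

\begin{theorem}\label{thm:threshold}
Let $\gb>0$.
\begin{itemize}
\item[(i)] If $\ga\ge1/2$ and $\sigma^2D(\infty)>1$, then $h_c(\gb)>0$.
\item[(ii)] For any $\ga\ge0$, if $\sigma^2D(\infty)\le1$, then $h_c(\gb)=0$.
\end{itemize}
\end{theorem}

When $\ga=1/2$ and $D(\infty)<\infty$, this locates the value of $\gb$ at which the shift appears, which is not done in \cite{BL}. A similar coincidence of thresholds is known for some long-range directed polymers, see the discussion in \cite[Section 2.1]{JL2}.

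\subsection{About the proof}

Let $p_n$ be the probability that $n\in\tau$ for the polymer at $h=0$ which has seen the environment up to site $n-1$. The lower bound on $h_c(\gb)$ has three steps, which we describe informally. All averages carry as a weight a fractional power of the partition function.

\begin{itemize}
\item[(i)] The sum $\gb^2\sum_np_n^2$ has bounded mean. By the Cauchy--Schwarz inequality, $\sum_{n\le N}p_n$ is then at most of order $N^{1/2}$. At marginality this just fails to improve on the pure system.
\item[(ii)] When $\sigma^2D(t)>1$ for some $t$, the exponent $2$ can be lowered to some $r<2$, and $N^{1/2}$ becomes $N^{1-1/r}$. Indeed, revealing the site $n-k$ adds a centered term $u(k)p_{n-k}\xi_{n-k}$ to the probability of a contact at $n$, where $\xi_{n-k}$ has variance $\sigma^2$. For $r$ close to $2$, squared $L^r$ norms nearly add up. So the $L^r$ norm of $p$ exceeds a multiple of itself larger than one, up to errors controlled by (i). It must therefore be bounded by these errors.
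\item[(iii)] Any polynomial improvement on $N^{1/2}$ forces a shift, by submultiplicativity.
\end{itemize}

Step (i) is a standard estimate for directed polymers \cite{CSY}. Step (iii) is a fractional moment argument, as in \cite{DGLT}. We use it in the form given by Comets and Vargas \cite{CV} (see also \cite[Section 3.1]{JL2}), with the number of renewals playing the role of time as in \cite{CdH}. The computation in (ii) with $r=2$ is the analogue of the study of a Green function weighted overlap by Carmona and Hu \cite{CH}, developed in \cite{Y,JL1}. What we add is to carry it out with $r<2$, by means of the convexity inequality of Ball, Carlen and Lieb \cite{BCL} in the martingale form of Ricard and Xu \cite{RX}. The upper bound combines the second moment method of \cite{A,L,BL} with the rare stretch strategy of \cite{BG,GT}.

Section~\ref{sec:frac} contains step (iii), and Section~\ref{sec:contact} contains steps (i) and (ii). Section~\ref{sec:upper} proves the upper bounds. Section~\ref{sec:sharp} chooses the parameters which give the sharp lower bound. The only results on the model used without proof are the basic properties of $\tf$ recalled above and the two renewal theorems stated next.

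\subsection{Notation and renewal estimates}\label{sec:notation}

Under \eqref{eq:K}, Doney \cite[Theorem B]{Doney} and Nagaev \cite{Nagaev} proved, respectively, that
\begin{equation}\label{eq:u}
u(n)\sim\frac{2\ga\sin(\pi\ga)}{\gp(n)\,n^{1-\ga}}\quad\text{if }\ga\in(0,1),
\qquad
u(n)\sim\frac{\K(n)}{\bP(\tau_1>n)^2}\quad\text{if }\ga=0 .
\end{equation}
For $0<a<\min(\ga,1)$, subadditivity of $x\mapsto x^a$ gives
\begin{equation}\label{eq:moment}
\bE[\tau_k^a]\le C_a\,k,\qquad C_a:=\bE[\tau_1^a]\in[1,\infty) .
\end{equation}

Condition \eqref{eq:criterion} is equivalent to $D(\infty)=\infty$. For $\ga\in(0,1)$ this is immediate from \eqref{eq:u}. For $\ga=0$ we have $u(n)=n^{-1+o(1)}$, and both series converge. For $\ga\ge1$ both diverge: \eqref{eq:moment} and Markov's inequality give $\sum_{n\le N}u(n)\ge\max_k k\,\bP(\tau_k\le N)\ge cN^{3/4}$, so that $D(N)\to\infty$ by Cauchy--Schwarz. Moreover, \eqref{eq:criterion} forces $\ga\ge1/2$, and $\sigma^2$ is positive and tends to $0$ with $\gb$. Hence \emph{Theorem~\ref{thm:main} follows from Theorem~\ref{thm:threshold}}.

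Let $\xi_n:=e^{\gb\go_n-\gl(\gb)}-1$. These variables are IID, centered and larger than $-1$. They have variance $\sigma^2$ and moments of all orders. We set
\[
\Pi_n:=\prod_{j=1}^n(1+\xi_j\gd_j),\qquad
W_n:=\bE[\Pi_n],\qquad
Z_{n,k}:=\bE[\Pi_n\ind_{\{\tau_k=n\}}],
\]
with $W_0=1$, and we write $Z_n:=Z_n^{\gb,0}=\bE[\Pi_n\gd_n]$. Thus
\[
\bbE[W_n]=1,\qquad \bbE[Z_{n,k}]=\bP(\tau_k=n),\qquad Z_n^{\gb,h}=\sum_{k\ge1}e^{hk}Z_{n,k}.
\]
Finally, $\Theta$ denotes the shift of the environment, $(\Theta\go)_n=\go_{n+1}$.

\section{Fractional moments and a finite-volume criterion}\label{sec:frac}

\subsection{The two estimates}

Both of our lower bounds on $h_c(\gb)$ come from the next two propositions.

\begin{proposition}\label{prop:criterion}
Let $\ga\ge1/2$, $\eta\in(0,\frac1{10})$ and $\theta=1-\eta$. There is $N_0$, depending only on $\K$ and $\eta$, such that for all $\gb>0$ and $N\ge N_0$,
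\begin{equation}\label{eq:finitevol}
\sum_{n=1}^N\bbE[Z_n^\theta]\le N^{\frac12-5\eta}\quad\Longrightarrow\quad h_c(\gb)\ge N^{-1/2}.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:key}
Let $\gb>0$ and $0<\theta<1<r<2$, and let $t\ge1$ be an integer such that
\[
A:=(r-1)\,\bbE[|\xi_1|^r]^{2/r}\,D(t)>1 .
\]
Then for every $N\ge1$,
\begin{equation}\label{eq:key}
\sum_{n=1}^N\bbE[Z_n^\theta]\le N^{1-\theta/r}\Big(\frac{\Gamma\,U}{A^{r/2}-1}\Big)^{\theta/r},
\end{equation}
where, with $v_+:=\bbE[\xi_1^2(1+|\xi_1|)]$ and $v_-:=\bbE[\xi_1^2(1+|\xi_1|)^{-2}]$,
\[
U:=\sum_{k=0}^tu(k)^r,\qquad \Gamma:=1+\frac{8v_+}{\theta(1-\theta)v_-}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(i) from the propositions]
Since $\sigma^2D(\infty)>1$, we have $A>1$ for $t$ large and $r$ close to $2$. As $1-1/r<1/2$, we can then choose $\eta$ so small that $1-\theta/r<\frac12-5\eta$ for $\theta=1-\eta$. By \eqref{eq:key}, the hypothesis in \eqref{eq:finitevol} holds for large $N$.
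\end{proof}

\subsection{Proof of Proposition~\ref{prop:criterion}}

Let $a=\frac12-\eta$ and $S_k:=\sum_{n\ge1}\bbE[Z_{n,k}^\theta]$. We apply Jensen's inequality, H\"older's inequality and \eqref{eq:moment}. Since $a\theta/\eta\ge2$, we get
\begin{equation}\label{eq:tail}
\begin{split}
\sum_{n>N}\bbE[Z_{n,k}^\theta]\le\sum_{n>N}\bP(\tau_k=n)^\theta
&\le\bE[\tau_k^a]^\theta\Big(\sum_{n>N}n^{-a\theta/\eta}\Big)^\eta\\
&\le N^\eta\big(C_a\,kN^{-a}\big)^\theta .
\end{split}
\end{equation}
In particular $S_k$ is finite. The renewal property gives
\[
Z_{n,k+l}=\sum_{m<n}Z_{m,k}\,(Z_{n-m,l}\circ\Theta^m),
\]
and the two factors in each term are independent. Using $(\sum x_i)^\theta\le\sum x_i^\theta$, we obtain $S_{k+l}\le S_kS_l$. Hence, if $e^{\theta hk}S_k<1$ for one value of $k$, then
\[
\sum_{n\ge1}\bbE\big[(Z_n^{\gb,h})^\theta\big]\le\sum_{l\ge1}e^{\theta hl}S_l<\infty .
\]
In that case $Z_n^{\gb,h}\to0$ almost surely and $\tf(\gb,h)=0$. This cannot happen for $h>h_c(\gb)$, and therefore
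\begin{equation}\label{eq:Sk}
S_k\ge e^{-\theta k\,h_c(\gb)}\qquad\text{for all }k\ge1 .
\end{equation}

We average \eqref{eq:Sk} over $1\le k\le M:=\lceil N^{\frac12-3\eta}\rceil$. For $n\le N$ we use the concavity bound $\frac1M\sum_{k\le M}Z_{n,k}^\theta\le(Z_n/M)^\theta$, and for $n>N$ we use \eqref{eq:tail}. Under the hypothesis in \eqref{eq:finitevol}, this gives
\[
e^{-Mh_c(\gb)}\le M^{-\theta}N^{\frac12-5\eta}+N^\eta\big(2C_aN^{-2\eta}\big)^\theta\le N^{-\eta}+2C_aN^{-\eta/2}.
\]
For $N$ large, the right-hand side is at most $e^{-1}$ and $M\le N^{1/2}$. Then $h_c(\gb)\ge1/M\ge N^{-1/2}$. \qed

\section{Contact probabilities: proof of Proposition~\ref{prop:key}}\label{sec:contact}

\subsection{Revealing one site}

For $n\ge1$ and $k\ge0$, let
\[
p_n(k):=\frac{\bE[\Pi_{n-1}\gd_{n+k}]}{W_{n-1}}\in(0,1],\qquad p_n:=p_n(0).
\]
These variables and $W_{n-1}$ depend only on $\go_1,\dots,\go_{n-1}$, so they are independent of $\xi_n$. By the renewal property, $\bE[\Pi_{n-1}\gd_n\gd_{n+k}]=W_{n-1}p_nu(k)$. Since $\Pi_n=\Pi_{n-1}(1+\xi_n\gd_n)$, we have for $k\ge1$
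\begin{equation}\label{eq:step}
\begin{split}
W_n&=W_{n-1}(1+p_n\xi_n),\\
W_n\,p_{n+1}(k-1)&=W_{n-1}\big(p_n(k)+u(k)p_n\xi_n\big).
\end{split}
\end{equation}
We also have the deterministic bounds
\begin{equation}\label{eq:det}
u(k)p_n\le p_n(k),\qquad \sum_{k=0}^tp_n(k)^r\le U .
\end{equation}
The first holds because $\gd_n\gd_{n+k}\le\gd_{n+k}$. For the second, let $\nu(j)$ be the probability, under $W_{n-1}^{-1}\Pi_{n-1}\dd\bP$, that the first point of $\tau$ in $[n,\infty)$ is $n+j$. Then $p_n(k)=\sum_{j\le k}\nu(j)u(k-j)$. Jensen's inequality gives $p_n(k)^r\le\sum_{j\le k}\nu(j)u(k-j)^r$, and we sum over $k$.

Fix $N$. For a random sequence $f=(f_n)$, write
\[
\langle f\rangle:=\sum_{n=1}^N\bbE\big[W_{n-1}^\theta f_n\big].
\]
This is the integral of $f$ against a measure on pairs $(n,\go)$. Its total mass is at most $N$, since $\bbE[W_{n-1}^\theta]\le1$. We work with the finite quantities
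\[
b_k:=\big\langle p(k)^r\big\rangle,\qquad \tilde b_k:=\big\langle\big(p(k)+u(k)\,p\,\xi\big)^r\big\rangle .
\]
The first lemma below says that $\tilde b_k$ cannot be much larger than $b_{k-1}$. The second, due to \cite{BCL,RX}, will show that it exceeds $b_k$ by a definite amount.

\begin{lemma}\label{lem:shift}
We have $\sum_{k=1}^t(\tilde b_k-b_{k-1})_+\le\Gamma U$.
\end{lemma}

\begin{lemma}\label{lem:convex}
Let $\mu$ be a non-zero measure and $1<r<2$. If $f,g\in L^r(\mu)$ satisfy $f>0$, $f+g>0$ and $\int f^{r-1}g\dd\mu=0$, then
\[
\|f+g\|_r^2\ge\|f\|_r^2+(r-1)\|g\|_r^2 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:key} from the lemmas]
For $1\le k\le t$, apply Lemma~\ref{lem:convex} to $f=p(k)$ and $g=u(k)\,p\,\xi$. Here $f+g>0$ by \eqref{eq:step}, and $\langle f^{r-1}g\rangle=0$ because $\xi_n$ is centered and independent of the other factors. We obtain
\begin{equation}\label{eq:gain}
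\tilde b_k^{\,2/r}-b_k^{2/r}\ge(r-1)\,\bbE[|\xi_1|^r]^{2/r}\,u(k)^2\,b_0^{2/r}.
\end{equation}
Let $e_k:=\sum_{j=k+1}^t(\tilde b_j-b_{j-1})_+$, so that $b_{k-1}+e_{k-1}\ge\tilde b_k+e_k$. As $\tilde b_k\ge b_k$ and $x\mapsto x^{2/r}$ is increasing and convex,
\begin{align*}
(b_{k-1}+e_{k-1})^{2/r}-(b_k+e_k)^{2/r}
&\ge(\tilde b_k+e_k)^{2/r}-(b_k+e_k)^{2/r}\\
&\ge\tilde b_k^{\,2/r}-b_k^{2/r}.
\end{align*}
Summing over $k$ and using \eqref{eq:gain} gives $(b_0+e_0)^{2/r}\ge A\,b_0^{2/r}$. By Lemma~\ref{lem:shift} we have $e_0\le\Gamma U$, whence
\[
\langle p^r\rangle=b_0\le\frac{\Gamma U}{A^{r/2}-1}.
\]
Finally, $Z_n=W_{n-1}p_n(1+\xi_n)$ and $\bbE[(1+\xi_n)^\theta]\le1$. By H\"older's inequality,
\[
\sum_{n=1}^N\bbE[Z_n^\theta]\le\langle p^\theta\rangle\le N^{1-\theta/r}\langle p^r\rangle^{\theta/r}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:shift}}

We first bound $\langle p^2\rangle$. For $y>-1$, Taylor's formula gives
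\[
(1+y)^\theta\le1+\theta y-\tfrac12\theta(1-\theta)\,y^2(1+|y|)^{-2}.
\]
We take $y=p_n\xi_n$, for which $|y|\le|\xi_n|$. By \eqref{eq:step},
\[
\tfrac12\theta(1-\theta)\,v_-\,\bbE[W_{n-1}^\theta p_n^2]\le\bbE[W_{n-1}^\theta]-\bbE[W_n^\theta].
\]
The right-hand side telescopes, so that
\begin{equation}\label{eq:overlap}
\langle p^2\rangle\le\frac2{\theta(1-\theta)v_-}.
\end{equation}

Now fix $n,k\ge1$, and let $f=p_n(k)$ and $g=u(k)p_n\xi_n$. By \eqref{eq:step} and the convexity of $y\mapsto(1+y)^{\theta-r}$,
\begin{align*}
W_n^\theta\,p_{n+1}(k-1)^r
&=W_{n-1}^\theta(1+p_n\xi_n)^{\theta-r}(f+g)^r\\
&\ge W_{n-1}^\theta(f+g)^r-(r-\theta)\,W_{n-1}^\theta\,p_n\xi_n(f+g)^r .
\end{align*}
Since $\xi_n$ is centered, the mean of the last term is unchanged if $(f+g)^r$ is replaced by $(f+g)^r-f^r$. By \eqref{eq:det} we have $|g|\le f|\xi_n|$, hence
\[
|(f+g)^r-f^r|\le r|g|(f+|g|)^{r-1}\le r\,u(k)\,p_n\,f^{r-1}\,|\xi_n|(1+|\xi_n|).
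\]
We take expectations, sum over $n\le N$, and use $r(r-\theta)\le4$. This yields
\[
\tilde b_k-b_{k-1}\le\bbE\big[W_N^\theta\,p_{N+1}(k-1)^r\big]+4v_+\big\langle p^2\,u(k)\,p(k)^{r-1}\big\rangle .
\]
The right-hand side is non-negative, and we sum it over $1\le k\le t$. By \eqref{eq:det}, the first terms add up to at most $U$. By \eqref{eq:det} and H\"older's inequality, we also have $\sum_{k=1}^tu(k)p_n(k)^{r-1}\le U$. The total is thus at most $(1+4v_+\langle p^2\rangle)U$, and \eqref{eq:overlap} concludes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:convex}}

We recall the usual argument. The function $\psi(x):=\int(f+xg)^r\dd\mu$ is $C^1$ on $[0,1]$, with $\psi'(0)=0$. Since $f+xg=(1-x)f+x(f+g)\ge\min(x,1-x)|g|$, dominated convergence shows that $\psi$ is $C^2$ on $(0,1)$. H\"older's inequality with exponents $2/r$ and $2/(2-r)$ gives
\[
\|g\|_r^2\le\psi(x)^{\frac2r-1}\int g^2(f+xg)^{r-2}\dd\mu=\frac{\psi(x)^{\frac2r-1}\psi''(x)}{r(r-1)}.
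\]
As $2/r>1$, it follows that $(\psi^{2/r})''\ge\frac2r\,\psi^{\frac2r-1}\psi''\ge2(r-1)\|g\|_r^2$. Integrating twice gives the result. \qed

\section{Upper bounds on the critical point}\label{sec:upper}

\subsection{A finite-volume criterion for localization}

The following estimate holds for every $\ga\ge0$.

\begin{proposition}\label{prop:upper}
There is a constant $C$, depending only on $\K$, such that if $\sigma^2D(N)\le1$ and $1\le k\le N$, then
\[
k\,h_c(\gb)\le\gl(\gb)+C\log\frac{2N}{\bP(\tau_k\le N)} .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(ii)]
Fix an integer $L$ and take $N=kL$, so that $\bP(\tau_k\le N)\ge\bP(\tau_1\le L)^k$. Dividing by $k$ and letting $k\to\infty$, we get $h_c(\gb)\le-C\log\bP(\tau_1\le L)$. This tends to $0$ as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:gap}]
Let $N=D^{-1}((1-\gep)/\gb^2)$, which tends to infinity as $\gb\to0$. Since $\sigma^2\sim\gb^2$, we have $\sigma^2D(N)\le1$ for small $\gb$. Take $k=\lceil N^{\frac12-\frac\gep4}\rceil$. By \eqref{eq:moment} with $a=\frac12-\frac\gep8$, we have $\bP(\tau_k>N)\le C_akN^{-a}\to0$. Hence, for small $\gb$,
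\[
h_c(\gb)\le\big(\gl(\gb)+C\log(4N)\big)N^{-\frac12+\frac\gep4}\le N^{-\frac{1-\gep}2}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}

Set $R:=2N/\bP(\tau_k\le N)$ and choose $n\le N$ with $\bP(\tau_k=n)\ge2/R$. Let $\ell:=n+1$, and note that $2\le\ell\le R$. Expanding the product $\Pi_n$, we find
\[
\bbE[Z_{n,k}^2]\le\bbE[W_n^2]=\sum_{I\subseteq\{1,\dots,n\}}\sigma^{2|I|}\,\bP(I\subseteq\tau)^2\le\sum_{j=0}^n\big(\sigma^2D(n)\big)^j\le\ell .
\]
Since $\bbE[Z_{n,k}]\ge2/R$, the Paley--Zygmund inequality gives
\[
q:=\bbP(Z_{n,k}\ge1/R)\ge R^{-3}.
\]

Cut the positive integers into consecutive blocks of length $\ell$, with first sites $x_j=(j-1)\ell+1$. Call the $j$-th block \emph{good} if $Z_{n,k}\circ\Theta^{x_j}\ge1/R$. Blocks are good with probability $q$, independently of each other and of $(\go_{x_j})_{j\ge1}$. Let $j_1<j_2<\cdots$ be the indices of the good blocks, and $j_0=0$. The gaps $G_i:=j_i-j_{i-1}$ are IID with mean $1/q$.

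We keep only the trajectories which, for each $i$, jump directly from $j_{i-1}\ell$ to $x_{j_i}$ and then reach $j_i\ell$ in exactly $k$ steps. The direct jump has length at most $\ell G_i$. By \eqref{eq:K}, there is $c\in(0,1]$ such that $\K(x)\ge cx^{-\gamma}$ for all $x\ge1$, with $\gamma=2+\ga$. Hence, for $h\ge0$,
\[
\log Z^{\gb,h}_{j_m\ell}\ge\sum_{i=1}^m\Big(\log c-\gamma\log(\ell G_i)+\gb\go_{x_{j_i}}-\gl(\gb)+kh-\log R\Big).
\]
Jensen's inequality gives $\bbE[\log(\ell G_1)]\le\log(\ell/q)\le4\log R$. We divide by $j_m\ell$ and let $m\to\infty$. By the law of large numbers,
\[
\tf(\gb,h)\ge\frac q\ell\Big(kh-\gl(\gb)+\log c-(1+4\gamma)\log R\Big).
\]
Thus $k\,h_c(\gb)\le\gl(\gb)+\log(1/c)+(1+4\gamma)\log R$. This proves the proposition, since $R\ge2$. \qed

\medskip

The proof of Theorem~\ref{thm:threshold}, and with it that of Theorem~\ref{thm:main}, is now complete.

\section{The sharp lower bound in Theorem~\ref{thm:gap}}\label{sec:sharp}

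It remains to follow the constants in Proposition~\ref{prop:key} as $\gb\to0$. We have $\xi_1/\gb\to\go_1$, and $|\xi_1/\gb|\le(|\go_1|+\gl(1))e^{|\go_1|}$ for $\gb\le1$. By dominated convergence,
\[
\gb^{-2}v_\pm\to1,\qquad \gb^{-2}\,\bbE[|\xi_1|^r]^{2/r}\to\bbE[|\go_1|^r]^{2/r}.
\]
Take
\[
t=D^{-1}\big((1+\gep)/\gb^2\big),\qquad N=\lfloor t^{1+\gep}\rfloor .
\]
Then $t\to\infty$. Moreover $\gb^2D(t)\to1+\gep$, because the increments of $D$ are at most $1$. Since $\bbE[\go_1^2]=1$, we can fix $r<2$ such that
\[
\lim_{\gb\to0}A=(r-1)\,\bbE[|\go_1|^r]^{2/r}(1+\gep)>1 .
\]
For fixed $\theta$, the factor $\Gamma/(A^{r/2}-1)$ then stays bounded as $\gb\to0$. By \eqref{eq:u}, $U=t^{1-r/2+o(1)}$. So \eqref{eq:key} gives
\[
\sum_{n=1}^N\bbE[Z_n^\theta]\le N^{\kappa(\theta)+o(1)},\qquad
\kappa(\theta):=1-\frac\theta r+\frac\theta{1+\gep}\Big(\frac1r-\frac12\Big).
\]
Now $\kappa(1)=\frac12-\frac\gep{1+\gep}\big(\frac1r-\frac12\big)<\frac12$. We can therefore fix $\eta\in(0,\frac1{10})$, independent of $\gb$, with $\kappa(1-\eta)<\frac12-5\eta$. For small $\gb$, Proposition~\ref{prop:criterion} yields
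\[
h_c(\gb)\ge N^{-1/2}\ge t^{-\frac{1+\gep}2},
\]
which is the lower bound in \eqref{eq:gap}.

Finally, if $\gp(n)\to c_\gp$, then \eqref{eq:u} gives $D(N)\sim c_\gp^{-2}\log N$, and so $\log D^{-1}(x)\sim c_\gp^2\,x$. Taking logarithms in \eqref{eq:gap} and letting $\gb\to0$ and then $\gep\to0$ proves \eqref{eq:limit}. \qed

\end{document}
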